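\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\qeda}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

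\title{\bf Uniqueness of the singular profile for signed solutions\\ of semilinear elliptic equations with Leray-Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isolated singularities, in the interior or on the boundary of a domain of $\R^N$, of signed solutions of $-\Delta u+\frac{\mu}{|x|^2}u+|u|^{p-1}u=0$. When $N=3$ we prove for every $p>1$ that $|x|^{2/(p-1)}u(x)$ converges to a single profile on the sphere as $x\to0$; the constant $\mu$ is arbitrary unless $p=5$. The main tool is a gradient inequality for the non-analytic energy on $\Sp^2$, valid at every nonzero critical point whatever its nodal set. When the profile is zero we describe the singularity in any dimension with no non-resonance condition, which proves a conjecture of Chen and V\'eron. In the Hardy range these results complete the classification of isolated singularities in dimension three.
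\end{abstract}

\noindent{\small{\bf Key Words}: Hardy potential, isolated singularity, signed solution, \L ojasiewicz inequality.}

\noindent{\small{\bf MSC2020}: 35J61, 35B40, 35J75, 03C64.}

\tableofcontents

\section{Introduction}

Let $N\geq2$, $\mu\in\R$ and $p>1$. Put $\CL_\mu=-\Delta+\mu|x|^{-2}$ and $g_p(u)=|u|^{p-1}u$. We consider solutions of
\begin{equation}\label{eq}
\CL_\mu u+g_p(u)=0\quad\text{in }\Omega\setminus\{0\},
\end{equation}
where $\Omega\subset\R^N$ is a smooth domain, in two configurations.
\begin{itemize}
\item In the {\it interior case}, $0\in\Omega$ and $u\in C^2(\Omega\setminus\{0\})$. We set $k_0=0$.
\item In the {\it boundary case}, $0\in\partial\Omega$, the inward normal at $0$ is ${\bf e}_N$, $u\in C^2(\Omega)\cap C(\overline\Omega\setminus\{0\})$ and $u=h$ on $\partial\Omega\setminus\{0\}$ with $h\in C^3(\partial\Omega)$. We set $k_0=1$.
\end{itemize}
By Hardy's inequality, $\CL_\mu$ is nonnegative in $\R^N$, respectively in $\R^N_+$, exactly when
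\begin{equation}\label{hardy}
\mu\geq-\Big(k_0+\frac{N-2}{2}\Big)^2 .
\end{equation}
Every solution satisfies the Keller-Osserman bound $|u(x)|\leq C|x|^{-a}$ near $0$, with $a=\frac2{p-1}$. The function $|x|^{-a}\omega(x/|x|)$ solves the equation if and only if
\begin{equation}\label{sphere}
-\Delta'\omega-\lambda\omega+g_p(\omega)=0\quad\text{on }\Sp^{N-1},\qquad \lambda=a(a+2-N)-\mu,
\end{equation}
where $\Delta'$ is the Laplace-Beltrami operator. This is the Euler equation of
\begin{equation}\label{energy}
E(\omega)=\int_{\Sp^{N-1}}\Big(\frac12|\nabla'\omega|^2-\frac\lambda2\omega^2+\frac{|\omega|^{p+1}}{p+1}\Big)dS .
\end{equation}
We denote by $\CS_{\mu,p}$ the set of solutions of (\ref{sphere}). In the boundary case we keep only those which are odd in $x_N$, that is, the solutions of the Dirichlet problem on $\Sp^{N-1}_+$.

For $\mu=0$ the interior problem, which has its origin in the Thomas-Fermi theory ($N=3$, $p=\frac32$), was studied by V\'eron \cite{Ve}. He classified the singularities of positive solutions, and those of signed solutions when $p\geq\frac{N+1}{N-1}$. The boundary problem was treated by Gmira and V\'eron \cite{GmVe}, with a classification of signed solutions for $p>\frac{N+2}{N}$. The Hardy potential was added by Guerch and V\'eron \cite{GuVe} and C\^\i rstea \cite{Ci} in the interior, and by H.~Chen and V\'eron \cite{ChVe} on the boundary. For signed solutions, an energy method shows that the limit points of $r^au(r,\cdot)$ as $r\to0$ form a connected subset of $\CS_{\mu,p}$. This gives convergence when $\CS_{\mu,p}$ is discrete. When $p$ is close to $1$, however, $\CS_{\mu,p}$ contains continua of sign-changing solutions, and the question is whether $r^au(r,\cdot)$ can drift along them.

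X.-Y.~Chen, Matano and V\'eron \cite{CMV} showed that it cannot when $N=2$, by Sturmian arguments on the circle. Simon's theory \cite{Si} applies when $g_p$ is analytic, that is when $p$ is an odd integer. These are the two cases of \cite[Theorem I]{ChVe}. To our knowledge the question has remained open otherwise, already for $\mu=0$, $N=3$ and $1<p<2$. The gradient inequality of Feireisl and Simondon \cite{FS} allows non-integer powers, but it concerns positive solutions. Our first result settles the question in dimension three.\medskip

\noindent{\bf Theorem A} {\it Assume $N=3$, $p>1$ and $\mu\in\R$. If $p=5$ assume also (\ref{hardy}). If $u$ is a solution of (\ref{eq}), in the interior or in the boundary case, there exists $\omega\in\CS_{\mu,p}$ such that
\begin{equation}\label{conv}
\lim_{\Omega\ni x\to0}\Big(|x|^{\frac2{p-1}}u(x)-\omega\big(\tfrac{x}{|x|}\big)\Big)=0 .
\end{equation}}

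In the interior case the restriction at $p=5$ is necessary. Indeed, if $\mu<-\frac14$ then $\lambda>0$, and the small periodic solutions of $v''+\lambda v-v^5=0$ give solutions $|x|^{-1/2}v(\ln|x|)$ for which (\ref{conv}) fails.

Next we describe the case $\omega=0$. Under (\ref{hardy}) we set, for integers $k\geq k_0$,
$$\beta_k=\frac{N-2}2+\sqrt{\mu+\Big(k+\frac{N-2}2\Big)^2},\qquad \Phi_k(x)=|x|^{-\beta_k},$$
except that $\Phi_{k_0}(x)=|x|^{-\beta_{k_0}}|\ln|x||$ if equality holds in (\ref{hardy}).\medskip

\noindent{\bf Theorem B} {\it Assume $N\geq2$, $p>1$ and (\ref{hardy}), with strict inequality if $N=2$. Let $u$ be a solution of (\ref{eq}) such that $|x|^{a}u(x)\to0$ as $x\to0$. Then

\noindent(i) either there exist $k\geq k_0$ with $\beta_k<a$ and a nonzero spherical harmonic $Y$ of degree $k$, odd in $x_N$ in the boundary case, such that $u(x)=\Phi_k(x)\big(Y(\frac x{|x|})+o(1)\big)$,

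\noindent(ii) or $u=o(\Phi_{k_0})$.}\medskip

When $\mu=0$, alternative (ii) means that the singularity is removable. The new point in Theorem B is that $a$ may be equal to one of the $\beta_k$. This case is excluded in \cite[Theorem 4.1]{ChVe} unless further assumptions are made. The value $a=\beta_2$ corresponds to the exponent $p=\tilde p^*_\mu$ of that paper. Only $k=1$ can then occur at a boundary point, as conjectured in the remark following the proof of \cite[Theorem H]{ChVe}. For $N=3$ and under (\ref{hardy}), Theorems A and B classify all isolated singularities for all $p>1$.

Theorem A is a consequence of the following inequality.\medskip

\noindent{\bf Theorem C} {\it Assume $p>1$ and $\lambda\in\R$, and let $\omega\neq0$ be a critical point of $E$ in $H^1(\Sp^2)$. There exist $\epsilon>0$ and a concave increasing function $\Theta\in C([0,\infty))\cap C^1((0,\infty))$ with $\Theta(0)=0$ such that
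\begin{equation}\label{KL}
\Theta'\big(|E(u)-E(\omega)|\big)\,\|E'(u)\|_{H^{-1}}\geq1
\end{equation}
whenever $\|u-\omega\|_{H^1}<\epsilon$ and $E(u)\neq E(\omega)$.}\medskip

If the nodal set of $\omega$ is a smooth curve, a change of variables makes the problem analytic. The difficulty comes from the points where several nodal lines cross. Under perturbation such a crossing splits into crossings of lower order, at several different scales. We cut the sphere into pieces on which the rescaled solution has a smooth nodal set, joined by long annuli. The dependence on the length $L$ of an annulus is holomorphic in a region which is almost a half-plane, and it has an asymptotic expansion in the monomials $L^je^{-\nu L}$. We prove that functions of this kind are definable in an o-minimal structure, and we apply Kurdyka's inequality \cite{Ku}. The proof uses the fact that the singular zeros on $\Sp^2$ are isolated, and we leave Theorem A open for $N\geq4$.

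Such functions arise as Dulac maps in the theory of limit cycles, from which we borrow several ideas. Their quasi-analyticity is due to Ilyashenko \cite{Il}. Kaiser, Rolin and Speissegger \cite{KRS} proved o-minimality in the absence of logarithms, but logarithms are present here for every $p$. Finiteness theorems for equations of saddle passages are the subject of \cite{Mo} and of the recent preprint \cite{OA}, which also works with ordered scales and nested complex domains. Our fields of germs are modelled on \cite{Sp2,KS}, and the use of a maximal regular system of equations comes from Wilkie \cite{Wi}. We prove the finiteness statement we need without using the results of these papers.

Section 2 contains the o-minimality result and does not involve the equation. Theorem C is proved in Section 3, and Theorems A and B in Section 4.

\section{Dulac maps and o-minimality}

In Sections 2 and 3 we use an ultrapower ${}^*\R$ which is an enlargement of $\R$. This replaces repeated extractions of subsequences. We write $x\simeq0$ if $x$ is infinitesimal, $x\ll y$ if $x,y>0$ and $x/y\simeq0$, and $x^\circ$ for the standard part. Constants such as $C,K,M,\epsilon$ are standard. For o-minimal structures and cell decomposition we refer to \cite{vdD}.

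\subsection{Dulac maps}

Put $\Gamma=\frac12(\N+(p-1)\N)$, where $0\in\N$, and $\HH_R=\{\tau\in\C:\re\tau>R|\tau|^{1/2}\}$ for $R\geq1$.

\begin{definition}
A Dulac function is a bounded holomorphic function on $\HH_R$ which has, as $\tau\to+\infty$ in $\R$, an asymptotic expansion in the monomials $\tau^je^{-\nu\tau}$ with $\nu\in\Gamma$, $j\in\N$, $j\leq4\nu$. Let $B$ be a ball of a complex Banach space. A bounded holomorphic map from $\HH_R^k\times B$ to a Banach space is a Dulac map if its composition with any continuous linear form is a Dulac function of each $\tau_i$, the other variables being fixed. It is called real if it is real at real points.
\end{definition}

We use the Phragm\'en-Lindel\"of principle in the following form. Let $\zeta$ be holomorphic in $\{\re\tau\geq R_0\}$ and real on $\R$, with $\re\zeta\geq0$ and $|\zeta'|\leq\frac12$. By the contraction principle, $\tau-\zeta(\tau)$ maps $U=\{\re(\tau-\zeta)>R_0\}$ conformally onto a half-plane. Hence, if $f$ is bounded and holomorphic in $U$ and is $O(e^{-K\tau})$ on the real axis, then
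\begin{equation}\label{PL}
|f(\tau)|\leq e^{-K\re(\tau-\zeta(\tau)-R_0)}\sup_U|f|\quad\text{in }U .
\end{equation}

\begin{lemma}\label{dulac}
(i) A uniform limit of Dulac maps is a Dulac map.

\noindent(ii) A Dulac map has in each $\tau_i$ an expansion $\sum F_{\nu j}\tau_i^je^{-\nu\tau_i}$ whose coefficients are Dulac maps of the other variables. The remainder after the terms with $\nu<K$ is $O(e^{-K\re\tau_i/2})$ in norm for $\tau_i\in\HH_{8R}$, uniformly in the other variables.

\noindent(iii) Up to shrinking the domain, Dulac maps are stable under products, differentiation and the substitutions $\tau\mapsto\tau+w$. If $F,G$ are Dulac maps and $G$ takes its values in a smaller concentric ball of $B$, then $F(\tau,G(\tau,x))$ is a Dulac map. The same is true of the fixed point of $y\mapsto F(\tau,x,y)$, if this is a uniform contraction into a smaller ball.
\end{lemma}
\Proof We apply (\ref{PL}) with $\zeta=2R\sqrt\tau$ and $R_0=4R^2$. Let $I_K$ be the space of $f\in H^\infty(\HH_R)$ which are $O(e^{-K'\tau})$ on $\R$ for all $K'<K$. By (\ref{PL}) it is closed, and its elements satisfy $|f|\leq\|f\|_\infty e^{-K\re\tau/2}$ in $\HH_{8R}$. The direct sum of $I_K$ and of the finite dimensional span of the monomials with $\nu<K$ is therefore closed, and the projections are continuous. This proves (i) and the estimate in (ii). Each $F_{\nu j}$ is the uniform limit, as $\tau_i\to+\infty$, of $\tau_i^{-j}e^{\nu\tau_i}$ times the difference between $F$ and the larger terms. By induction and (i) it is a Dulac map. Assertion (iii) follows from (ii), Cauchy's estimates and Taylor's formula, and from (i) for the fixed point.\qeda

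\begin{proposition}\label{omin}
There is an o-minimal expansion of the real field in which every real scalar Dulac map on $\HH_R^k\times B$, $B\subset\C^n$, is definable on each set $[R',\infty)^k\times I$, where $R'>R^2$ and $I\subset B\cap\R^n$ is a compact box.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Fields of germs}

We call {\it slow field} in the variable $t$ a real closed field $\mathbf k\supset\R(t)$ of germs of real functions at $+\infty$, stable under $d/dt$, with the two following properties.
\begin{itemize}
\item Each element is holomorphic in a right half-plane and has a limit in $\R\cup\{\infty\}$ as $\re t\to\infty$.
\item There is $\zeta\in\mathbf k$ with $\zeta=o(t)$ and $\re\zeta\geq|t|^{1/2}$ such that $\ln|f|=O(\re\zeta)$ as $\re t\to\infty$, for each $f\in\mathbf k\setminus\{0\}$.
\end{itemize}
The real algebraic germs form a slow field, with $\zeta=2\sqrt t$. Given $\mathbf k$, we set for large $M$
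$$S_M=\{t:\re t>M,\ \re t>M\re\zeta(t)\}.$$
Let $H=H(\mathbf k)$ be the ring of real germs $f$, holomorphic in some $S_M$, such that for every $K$ there is a finite sum with
$$f-\sum f_\nu e^{-\nu t}=O(|e^{-Kt}|)\quad\text{in some }S_M,\qquad \nu\in\R,\ f_\nu\in\mathbf k .$$

\begin{lemma}\label{field}
(i) $H$ is a real closed differential field, and an element with zero expansion is zero. If $f\in H\setminus\{0\}$, then $\ln|f|=O(\re t)$ and $f$ has a limit in $\R\cup\{\infty\}$ as $t\to\infty$ in some fixed $S_M$.

\noindent(ii) Let $s\in H$ satisfy $s/t\to+\infty$. The inverse germ $t(s)$ is holomorphic in a right half-plane, and it tends to $\infty$ within every $S_M$ as $\re s\to\infty$. In the variable $s$, $H$ is a slow field.
\end{lemma}
\Proof (i) If the expansion is zero, (\ref{PL}) applied to $M\zeta$ gives $f=0$. Otherwise $f=f_\nu e^{-\nu t}(1+O(|e^{-ct}|))$ in some $S_M$ with $c>0$. This gives the estimate, the limit and $1/f\in H$. Cauchy's estimates give $f'\in H$. The leading exponent $\nu$ is a valuation with value group $\R$ and residue field $\mathbf k$. Newton's iterates starting from a simple residual root of a polynomial belong to $H$, and they converge in a fixed $S_M$ with errors $O(|e^{-c2^nt}|)$. Their limit belongs to $H$. Thus $H$ is henselian, and therefore real closed.

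(ii) Put $\varepsilon=1-s/(ts')\in H$. It has a limit in $[0,1]$. Starting from a large real $t_0$, we continue $t(s)$ along the arc $s=s(t_0)e^{i\theta}$, $|\theta|\leq\frac\pi2$, by solving
$$\frac{d\ln t}{d\theta}=i\,(1-\varepsilon(t)).$$
It suffices to show, for each large $M$, that $t$ stays in $S_M$ if $t_0$ is large. If $\lim\varepsilon>0$, then $t$ stays in a sector $|\arg t|\leq\theta_0<\frac\pi2$ with $|t|\geq t_0/2$, and this is enough since $\zeta=o(t)$.

Assume $\lim\varepsilon=0$. Since $s/t\to\infty$, we have $\varepsilon>0$ and $\int^\infty\varepsilon\,dt/t=\infty$ on the real axis. Put $\delta=\zeta/t$, which tends to $0$. The elements $t\varepsilon'/\varepsilon$ and $t\delta'/\varepsilon$ of $H$ have limits, and the divergence of the integral forces both limits to be $0$. Let $\varepsilon_0=\varepsilon(t_0)$. As long as $t\in S_M$ we obtain
$$|t|\sim t_0,\qquad\varepsilon(t)\sim\varepsilon_0,\qquad\im\delta(t)=o(\varepsilon_0)\qquad\text{as }t_0\to\infty.$$
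Hence $|\arg t|\leq\frac\pi2(1-\frac{\varepsilon_0}2)$, so that $\re t\geq\varepsilon_0|t|/2\to\infty$. Moreover $\re\zeta=\re t\re\delta-\im t\im\delta=o(\re t)$. Therefore $t$ does not reach $\partial S_M$. The last assertion follows from (i), with $t+2\sqrt s$ in the role of $\zeta$.\qeda

\subsection{Joining a point to a curve}

Consider variables $Z_1,\dots,Z_r$ and $w=(w_1,\dots,w_n)$, and put $Z_0=1$. By a {\it point} we mean an element of ${}^*\R^{r+n}$ such that
$$1\ll Z_1\ll\dots\ll Z_r,\qquad w\simeq0 .$$
A {\it positive form} is a nonconstant real affine function of $Z$ whose last nonzero coefficient is positive. Let $\CA$ be the algebra generated by the $Z_j$, the $e^{cZ_j}$ with $c\in\R$, and the functions $F(\tau_1,\dots,\tau_k,w)$, where $k\geq0$, $F$ is a real scalar Dulac map defined near $w=0$ and the $\tau_i$ are positive forms. It is stable under differentiation. Each element is holomorphic and $O(e^{CZ_r})$ in a polydisc of standard radius around any point.

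An {\it admissible curve} is a germ $\gamma(t)$ with components in some $H(\mathbf k)$ such that $\gamma(t)$ is a point for infinite $t$, $f\circ\gamma\in H(\mathbf k)$ for all $f\in\CA$, and, for every positive form $\tau$ and every $R$, $\tau\circ\gamma$ maps some $S_M$ into $\HH_R$.

Let $P$ be a point and let $s\geq Z_r(P)$; we call $s$ a {\it scale}. A number is {\it $s$-flat} if its modulus is at most $e^{-Ks}$ for every standard $K$. The set
$$\gp=\{f\in\CA:f(P)\text{ is $s$-flat}\}$$
is a prime ideal. Choose $G=(G_1,\dots,G_c)$ in $\gp$, with $c$ maximal, such that some $c\times c$ minor $J_0$ of $dG$ is not in $\gp$. Put $V=\{G=0,\ J_0\neq0\}$, and call {\it free} the coordinates which are not involved in $J_0$. For each free coordinate, Cramer's rule gives a vector field $D_i=J_0\partial_i+\cdots$ with coefficients in $\CA$ such that $D_iG=0$. Up to sign, $D_if$ is a minor of $d(G,f)$. By maximality of $c$,
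\begin{equation}\label{stable}
D_i\gp\subset\gp .
\end{equation}
Newton's method with the free coordinates fixed gives a point $P_s\in V$, the {\it projection} of $P$, with $|P-P_s|\leq e^{Cs}|G(P)|$. In particular $P-P_s$ is $s$-flat.

\begin{definition}
The scale $s$ is controlled at $P$ if the following holds.

\noindent(a) Every $f\in\gp$ vanishes on a neighbourhood of $P_s$ in $V$.

\noindent(b) Let $J\notin\gp$ be a multiple of $J_0$, let $\mathcal C\subset\CA\setminus\gp$ be countable, and let $\varpi$ be either $0$ or a coordinate $w_j$ with $s\,w_j(P)\simeq0$. Then there is an admissible curve $\gamma$ in $V$ with $t\,\varpi(\gamma(t))\to0$, on which no element of $\mathcal C$ vanishes identically. Moreover there is an internal continuous path of points of $V$ from $P_s$ to some $\gamma(t)$, $t$ infinite, along which
$$J\neq0\quad\text{and}\quad\varpi\cdot\big(Z_r+|\ln|J||\big)\simeq0 .$$
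\end{definition}

By (a), $\gp$ is then the ideal of the functions vanishing at $P_s$. By analytic continuation these functions vanish on the path and on $\gamma$. If $r=0$, the scale $s=1$ is controlled: take $G=w$, $V=\{0\}$ and $\gamma=0$. The next lemma allows us to pass from one scale to the next.

\begin{lemma}\label{step}
Let $P$ be a point, and consider one of the following situations.

\noindent(I) $r\geq1$ and $s=Z_r(P)$. Then $P^-$ is obtained from $P$ by deleting $Z_r$ and adding to $w$ the coordinates $w_0=1/Z_r$ and those $w_j'=Z_rw_j$ which are infinitesimal. The corresponding algebra is denoted by $\CB$.

\noindent(II) $s\gg Z_r(P)$. Then $P^-=P$ and $\CB=\CA$.

\noindent Assume that a scale $s^-\ll s$ is controlled at $P^-$, with ideal $\gq\subset\CB$, manifold $V^-$ and projection $Q$, and that $|P^--Q|\leq e^{-3\epsilon s}$ for some $\epsilon>0$. Then $s$ is controlled at $P$. If in case (II) $s=-\ln|P-Q|$, then $\dim V>\dim V^-$.
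\end{lemma}
\Proof In case (I) we also regard $Q$ as a point for $\CA$, through $Z_r=1/w_0$, and we replace $s$ by $Z_r(Q)$. This does not change $\gp$. In both cases put $x=e^{-s}$ and $Y_P=P_s-Q$, so that $|Y_P|\leq x^{2\epsilon}$.

\step{Step 1: Expansions.} For $f\in\CA$ and any $K$ there is a finite sum such that
\begin{equation}\label{trunc}
f(Q+Y)=\sum f_{\nu\alpha}(Q)\,x^\nu Y^\alpha+O(|x|^K)\qquad\text{for }|Y|\leq|x|^\epsilon .
\end{equation}
In case (II) this is Taylor's formula, with $\nu=0$ and $f_{0\alpha}\in\CB$. In case (I) we apply moreover Lemma \ref{dulac}(ii) to each positive form containing $Z_r$, and $f_{\nu\alpha}\in\CB[1/w_0]$. The same formula holds with $Q$ replaced by any other point, provided $s=Z_r$ in case (I) and $s\gg Z_r$ in case (II).

Let $\Bbbk\subset{}^*\R$ be the field generated by the values of $\CB$ at $Q$. Its nonzero elements have modulus $e^{o(s)}$. Let $\mathbb K$ be the complete valued field of formal series $\sum c_\nu x^\nu$, with $c_\nu\in\Bbbk$ and real exponents tending to $+\infty$. Let $T$ be the Tate algebra over $\mathbb K$ in the variables $x^{-\epsilon}Y$, that is the ring of power series whose coefficients tend to zero. It is a noetherian Jacobson ring, and its residue fields at maximal ideals are finite over $\mathbb K$, see \cite[Chapters 5 and 6]{BGR}. Formula (\ref{trunc}) defines a homomorphism $f\mapsto\hat f$ from $\CA$ to $T$ which commutes with differentiation.

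\step{Step 2: Reduction to finitely many conditions.} Let $I\subset T$ be the ideal generated by $\hat\gp$. By (\ref{stable}) it is stable under the $\hat D_i$. Let $\mathfrak m\supset I$ be a maximal ideal with $\hat J_0\notin\mathfrak m$. The completion of $T_{\mathfrak m}$ is a ring of formal power series over $T/\mathfrak m$, in which $\hat G$ and the centred free variables are coordinates. An element of $I$ vanishes at $\mathfrak m$ with all its derivatives along $\{\hat G=0\}$. Hence $I_{\mathfrak m}=(\hat G)_{\mathfrak m}$. It follows that every maximal ideal containing $I+((\hat G):I)$ contains $\hat J_0$. Therefore there are $h\in T$ and $l\in\N$ such that
\begin{equation}\label{h}
hI\subset(\hat G),\qquad h-\hat J_0^{\,l}\in I .
\end{equation}
Evaluation at $Y_P$ is a continuous homomorphism from $T$ to the completion of the valued field of numbers $O(e^{Cs})$ modulo $s$-flat numbers. It sends $\hat f$ to $f(P_s)$, so it vanishes on $I$. Thus $h(Y_P)\neq0$.

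Let $J$ and $\varpi$ be as in (b). Take $C$ large, and then $A$ much larger. Let $G^\flat,J^\flat,h^\flat$ be finite truncations of $\hat G,\hat J,h$ with errors $O(x^{2A})$. Then $Y=Y_P$ satisfies
\begin{equation}\label{tube}
|Y|\leq x^{2\epsilon},\qquad|G^\flat(Y)|\leq x^A,\qquad|J^\flat(Y)|\geq x^C,\qquad|h^\flat(Y)|\geq x^C .
\end{equation}
These conditions are semi-algebraic in $(\mathbf c,\mathbf x,Y)$, where $\mathbf c$ is a finite list of quotients of elements of $\CB$, evaluated at $Q$, and $\mathbf x$ is a finite list of real powers of $x$. By cell decomposition, $(\mathbf c,\mathbf x,Y_P)$ lies in a standard cell $X$ on which (\ref{tube}) holds. This cell is semi-algebraically homeomorphic, over its projection $X'$ on the $(\mathbf c,\mathbf x)$-space, to the product of $X'$ and an open cube, possibly reduced to a point.

Membership in $X'$ is decided by the signs of finitely many sums $\sum q_\nu(\mathbf c)x^\nu$, with polynomials $q_\nu$. Let $J^-\notin\gq$ be the product of the minor defining $V^-$, of $w_0$ in case (I), and of all the numerators and denominators of $\mathbf c$ and of the $q_\nu(\mathbf c)$ which do not vanish at $Q$.

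\step{Step 3: Lifting the path and the curve.} Apply (b) at the scale $s^-$ to $J^-$, with the coordinate $w_0$ in case (I) and with $\varpi$ in case (II). We obtain a path from $Q$ to an admissible curve $\gamma^-(t)$, with field $H^-$. Along the path put $\ell=Z_*+|\ln|J^-||$, where $Z_*=Z_{r-1}$ in case (I) and $Z_*=Z_r$ in case (II). We extend $s$ continuously along the path, and to an element of $H^-$ on the curve, in such a way that
\begin{equation}\label{s}
\ell\ll s,\quad\varpi s\simeq0\quad\text{on the path},\qquad s/t\to\infty,\quad\varpi s\to0\quad\text{on the curve}.
\end{equation}
In case (I) we take $s=1/w_0$. The conditions on $\varpi=w_j$ hold because $w_j-w_0w_j'\in\gq$. In case (II) we take $s=t(|\varpi|t+1/t)^{-1/2}$ on the curve and $s=\ell(|\varpi|\ell+\eta)^{-1/2}$ on the path, with a fixed $0<\eta\simeq0$. At the two ends we pause and vary $s$ linearly, which preserves (\ref{s}).

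Each factor of $J^-$ is $O(e^{CZ_*})$. Hence it has modulus $e^{O(\ell)}=e^{o(s)}$ along the path, and it keeps its sign. The elements of $\gq$ remain zero. The sign of each sum $\sum q_\nu(\mathbf c)x^\nu$ is that of its first nonzero term, so it is constant, and $(\mathbf c,\mathbf x)$ stays in $X'$. We can therefore continue $Y_P$ to a continuous solution $Y$ of (\ref{tube}) along the path, ending at the centre of the cube. Over $\gamma^-$ we take for $Y$ the centre of the cube. By (\ref{trunc}) and (\ref{tube}), Newton's method for $G=0$ converges at each of these points and changes $Y$ by $O(x^{A/2})$. This produces a path in $V$ from $P_s$ to a curve $\gamma$. Along it $|\ln|J||=O(s)$ and $Z_r=O(s)$, so (\ref{s}) gives the conditions on $\varpi$ required in (b).

We check that $\gamma$, parametrized by $s$, is admissible. By Lemma \ref{field}(ii), $H^-$ is a slow field $\mathbf k$ in the variable $s$. Since $H(\mathbf k)$ is real closed, the centre of the cube has its coordinates in $H(\mathbf k)$. The condition on positive forms is inherited from $\gamma^-$, except for the forms $\tau=cZ_r+\cdots$ with $c>0$ in case (I). For $j<r$ we have $e^{Z_j}\in\mathbf k$, hence $\re Z_j=O(\re\zeta)$ and $Z_j=o(s)$. Thus $\re\tau\geq\frac c2\re s$ and $|\tau|\leq2c|s|$ in $S_M$ for large $M$, as required. Consequently (\ref{trunc}) holds at $\gamma^-(s)$ for complex $s$ in some $S_M$. It shows that $f(\gamma^-+Y)\in H(\mathbf k)$ whenever $Y$ has coordinates in $H(\mathbf k)$ of valuation larger than $\epsilon$. The Newton iterates therefore belong to $H(\mathbf k)$. They converge in a fixed $S_M$ with errors $O(|e^{-c2^ns}|)$, so their limit also belongs to $H(\mathbf k)$. Hence $\gamma$ is admissible.

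\step{Step 4: Proof of (a).} Let $f\in\gp$. By (\ref{stable}) and (\ref{h}), each iterated derivative $f'=D_{i_1}\cdots D_{i_k}f$ satisfies an identity $h\hat f'=\sum a_i\hat G_i$ in $T$. The coefficients in all these identities involve countably many denominators from $\CB\setminus\gq$. Choose $\gamma^-$ in Step 3 so that none of them vanishes identically on it. Since $\gq$ vanishes on $\gamma^-$, the identities remain true when the coefficients are evaluated on $\gamma^-$ instead of $Q$.

Substitute for $Y$ the expansion of $\gamma-\gamma^-$. The right-hand sides become zero, and $h$ does not, by (\ref{tube}). So $f'\circ\gamma$ has zero expansion, and $f'\circ\gamma=0$ by Lemma \ref{field}(i). By analyticity all these functions vanish on a common half-line. Thus $f$ vanishes on $V$ near $\gamma$. By continuation along the path it vanishes near $P_s$.

\step{Step 5: End of the proof.} It remains to treat the set $\mathcal C$ in (b). Add $x^{2A}y$ to the free coordinates before applying Newton's method, where $y$ is a standard vector with $|y|<1$. This gives admissible curves $\gamma_y$ which are joined to $\gamma$. Let $f\notin\gp$. Since $f(P_s)\neq0$, the analytic function $y\mapsto f(\gamma_y(s))$ is not identically zero for large $s$. Hence $f\circ\gamma_y\neq0$ for almost every $y$, and one $y$ suits all $f\in\mathcal C$.

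Finally assume $s=-\ln|P-Q|$ in case (II), and let $G^-$ be the equations of $V^-$. Since $|P-Q|\leq e^{Cs^-}|G^-(P)|$, some component of $G^-$ is not in $\gp$. Take $J$ divisible by it, so that $W=V\cap\{J\neq0\}$ is disjoint from $V^-$. The lifting of Step 3 can be performed at every point of $V^-$ close enough to $Q$, and with every larger value of $s$. Hence $\overline W\setminus W$ contains a nonempty open subset of $V^-$. By transfer this holds in a standard open set where the defining functions are analytic. The frontier of a semi-analytic set has smaller dimension than the set, so $\dim V^-<\dim V$.\qeda

\begin{lemma}\label{chain}
Every point $P$ has controlled scales $Z_r(P)=s_0\ll s_1\ll\dots\ll s_k$ such that $s_{i+1}=-\ln|P-P_{s_i}|$ for $i<k$ and $P_{s_k}=P$.
\end{lemma}
\Proof We argue by induction on $r$. If $r=0$, the scale $s_0=1$ is controlled. If $r\geq1$, take the chain of $P^-$, and let $s^-$ be its last scale such that $s^-\ll Z_r(P)$. Case (I) of Lemma \ref{step} shows that $s_0$ is controlled. In both cases we then apply case (II) as long as $P_{s_i}\neq P$. The process stops because $\dim V$ increases.\qeda

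\subsection{Proof of Proposition \ref{omin}}

We use the following theorem of Lion \cite{Li}. {\it Let $(\CF_n)$ be algebras of real analytic functions on $\R^n$ which contain the polynomials and are stable under differentiation, right composition with affine maps and inversion of nowhere vanishing functions. If every map in $(\CF_n)^n$ has finitely many nondegenerate zeros, then all these functions are definable in an o-minimal expansion of the real field.}

Each box $[R',\infty)^k\times I$ is the image of a Euclidean space under a rational map $\phi$ without poles, built from $y^2$ and $2y/(1+y^2)$. Let $\CF_n$ consist of the quotients, with nowhere vanishing denominators, of polynomials in the coordinates and in the functions $F\circ\phi\circ\ell$, where $F$ is a real scalar Dulac map and $\ell$ is affine. This family has the required stability properties.

Suppose that a system has infinitely many nondegenerate zeros. Clear the denominators and add the values of the maps $\phi\circ\ell$ as new unknowns. The new system has a nonstandard nondegenerate zero $P$. If $P$ is infinite, subtract its component along $(P/|P|)^\circ$, and repeat until the remainder is finite. This gives affine coordinates $(Z,w)$ in which $P$ is a point. By Lemma \ref{dulac}(iii) the equations belong to $\CA$. At the last scale of Lemma \ref{chain}, $\gp$ is the ideal of the functions vanishing at $P$. By nondegeneracy and the maximality of $c$, $\dim V=0$. The path and the curve in (b) are then constant, so that $P$ is standard, a contradiction.\qeda

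\section{The gradient inequality}

In this section $N=3$ and $\omega\neq0$ is a critical point of $E$. The functional $E$ is of class $C^2$ on $H^1(\Sp^2)$.

\subsection{Finite dimensional reduction}

Fix a closed disc $D\subset\Sp^2$ on which $\omega$ does not vanish, and let $n=\dim\ker E''(\omega)$. By unique continuation there are smooth functions $e_1,\dots,e_n$, supported in the interior of $D$, whose $L^2$ pairing with this kernel is nondegenerate. The map
\begin{equation}\label{LS}
(u,c)\mapsto\Big(E'(u)-\sum c_ie_i,\ z(u)\Big),\qquad z_i(u)=\int_{\Sp^2}(u-\omega)e_i\,dS,
\end{equation}
has at $(\omega,0)$ an injective Fredholm derivative of index zero. So it is a local $C^1$ diffeomorphism from $H^1\times\R^n$ to $H^{-1}\times\R^n$. Let $(u_z,c(z))$ be the preimage of $(0,z)$, and put $f(z)=E(u_z)-E(\omega)$. Then $\nabla f=c$. If $u$ is close to $\omega$ and $z=z(u)$, we compare the images of $(u,0)$ and $(u_z,c(z))$, and we note that $E'(u_z)(u-u_z)=0$. This gives
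\begin{equation}\label{red}
|\nabla f(z)|\leq C\|E'(u)\|_{H^{-1}},\qquad|E(u)-E(\omega)-f(z)|\leq C\|E'(u)\|^2_{H^{-1}} .
\end{equation}

\begin{proposition}\label{defin}
On a small closed ball $B\subset\R^n$ centred at $0$, the map $c$ is definable in the structure of Proposition \ref{omin}.
\end{proposition}

We use the stereographic projection from the centre of $D$ onto $\C$, with conformal factor $\varrho(y)=4(1+|y|^2)^{-2}$. Outside $D$, $u_z$ solves
\begin{equation}\label{loc}
\Delta u=\varrho(q+\varsigma y)\big(\kappa g_p(u)-\lambda|\varsigma|^2u\big)
\end{equation}
with parameters $\pi=(q,\varsigma,\kappa)=(0,1,1)$. If $u$ solves (\ref{loc}), so does $M^{-1}u(y_0+\alpha y)$, with parameters
\begin{equation}\label{par}
\big(q+\varsigma y_0,\ \varsigma\alpha,\ \kappa|\alpha|^2M^{p-1}\big).
\end{equation}
Whenever we speak of analytic dependence, $q,\varsigma,y_0,\alpha$ are regarded as vectors of $\R^2$.

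\subsection{Singular zeros}

A zero is {\it singular} if the gradient vanishes there. By \cite{HW}, the singular zeros of a nonzero solution of $|\Delta u|\leq C|u|$ in the plane are isolated. Near each of them $u$ is, to leading order, a homogeneous harmonic polynomial of some degree $m\geq2$, the order of the zero. The next lemma describes the nearby solutions. Its proof uses harmonic approximation, as in \cite{CF}.

\begin{lemma}\label{zero}
Let $u$ be an internal solution of $|\Delta u|\leq C|u|$ with $|u|\leq C$ in a standard disc. Assume that $u^\circ$ has at $y^\circ$ a zero of order $m\geq2$. Then there are $y_0\simeq y^\circ$, $0\leq\rho\simeq0$, a finite $A\in{}^*\C$ with $A^\circ\neq0$ and a standard $r_0>0$ such that
\begin{equation}\label{approx}
|u(y_0+y)-\re(Ay^m)|\leq C|y|^m\Big(|y|+\frac\rho{|y|}\Big)\qquad\text{for }\rho<|y|\leq r_0/2 .
\end{equation}
If $\rho>0$, the standard part of $\rho^{-m}u(y_0+\rho y)$ is a harmonic polynomial of degree $m$, all of whose zeros have order less than $m$.
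\end{lemma}
\Proof Choose $r_0$ small, so that $y^\circ$ is the only singular zero of $u^\circ$ in $\overline B_{r_0}(y^\circ)$. Choose $K$ such that $|u^\circ(y^\circ+y)|\leq\frac K2|y|^m$ for $|y|\leq r_0$. Put
$$\rho(y)=\sup\Big(\{0\}\cup\big\{r\leq r_0:\ \sup_{B_r(y)}|u|>Kr^m\big\}\Big).$$
This function is lower semicontinuous and $\rho(y^\circ)\simeq0$. Let $\rho=\rho(y_0)$ be its minimum on $\overline B_{r_0}(y^\circ)$. Then $|u(y_0+y)|\leq K(|y|+\rho)^m$, and in particular $y_0\simeq y^\circ$.

Take $y_0$ as the origin. In $\{|y|>\rho\}$ we have $|\Delta u|\leq C|y|^{m-1/2}$. The potential of this part of $\Delta u$, for the kernel $\frac1{2\pi}\ln|y-y'|$ minus its Taylor polynomial of degree $m+1$ in $y$, is $O(|y|^{m+3/2})$. The potential of the remaining part, for the kernel $\frac1{2\pi}\ln(|y-y'|/\rho)$, is $O(\rho^{m+2}\ln(2+|y|/\rho))$. Hence
$$u=\re\sum_{k\geq0}A_ky^k+O\big((|y|+\rho)^{m+3/2}\big).$$
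The harmonic term is $O((|y|+\rho)^m)$, so $|A_k|\leq C\rho^{m-k}$ for $k\leq m$. This gives (\ref{approx}) with $A=A_m$, and $A^\circ$ is the leading coefficient of $u^\circ$. It also shows that the rescaled standard part is a harmonic polynomial of degree $m$.

If this polynomial had a zero $y_1$ of order $m$, it would be $\re(A^\circ(y-y_1)^m)$, with $|A^\circ|\leq K/2$. We would then have $|u|\leq Kr^m$ in $B_r(y_0+\rho y_1)$ for all $r\in[\rho/2,r_0]$. Indeed this follows from the polynomial if $r/\rho$ is finite, from (\ref{approx}) if $\rho\ll r\simeq0$, and from the bound on $u^\circ$ otherwise. This contradicts the minimality of $\rho$.\qeda

\subsection{Solutions in long annuli}

Fix $m\geq2$ and put $\gamma=2+m(p-1)$. In the annulus $e^{-L}\leq|y|\leq1$ we write $y=e^{-t'+i\theta}$ and $t=L-t'$. We represent a function $u$ close to $\re y^m$ by a function $\psi(t,\theta)$, through
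\begin{equation}\label{gauge}
u(\Psi(y))=\re y^m,\qquad\Psi(y)=y\Big(1-\frac{\psi}{m}e^{-im\theta}\Big).
\end{equation}
To first order, $u=\re y^m+|y|^m\psi$. The advantage is that $g_p(u\circ\Psi)=|y|^{mp}g_p(\cos m\theta)$ does not depend on $\psi$. We pull back (\ref{loc}) by $\Psi$, multiply by $|y|^{2-m}$ and solve for $\psi_{tt}$. This gives
\begin{equation}\label{neck}
(\partial_t+m)^2\psi+\psi_{\theta\theta}=\CN\big(\theta,q;\ \psi,\psi_t,\psi_\theta,\psi_{t\theta},\psi_{\theta\theta},\varsigma e^{-t'},\kappa e^{-\gamma t'}\big).
\end{equation}
Here $\CN$ is a convergent power series in the arguments following the semicolon, affine in the second derivatives. Its coefficients belong to $H^{3/2}(\Sp^1)$, because $p>1$, and they are analytic in $q$. Each monomial contains $\kappa e^{-\gamma t'}$ or has degree at least two.

Let $\psi_k$ be the Fourier coefficients of $\psi$ in $\theta$. Equation (\ref{neck}) is equivalent to
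\begin{equation}\label{modes}
(\partial_t+m+|k|)\chi_k=\CN_k,\qquad(\partial_t+m-|k|)\psi_k=\chi_k .
\end{equation}
We call {\it data} of $\psi$ the element $\xi$, in the obvious Hilbert space, which consists of
$$\chi(0)\in H^{3/2},\qquad(\psi_k(0))_{|k|<m},\qquad e^{L/2}\psi_{\pm m}(L/2),\qquad(\psi_k(L))_{|k|>m}\in H^{5/2}.$$

\begin{lemma}\label{annulus}
Let $q^\circ\in\C$ and let $\delta>0$ be small. For $L>1$ and $\|\xi\|,|q-q^\circ|,|\varsigma|,|\kappa|<\delta$, equation (\ref{neck}) has a solution with data $\xi$ and $\|\psi\|_{C^1}\leq C\delta$, with the following properties.

\noindent(i) The Cauchy data $(\psi,\psi_t)\in H^{5/2}\times H^{3/2}$ at the two ends form a real Dulac map $\CT(L,\xi,\pi)$.

\noindent(ii) Uniformly in $L$, $\partial_\xi\CT$ differs by $O(\delta)$ from the corresponding operator for $\CN=0$.

\noindent(iii) Every solution which is bounded by $c\delta(e^{-t}+e^{-t'})$, together with its derivatives up to order three, is obtained in this way; here $c>0$ is a constant.

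\noindent The same holds on the half-cylinder $t'\geq0$, that is in the punctured disc. In that case the data are the modes $|k|>m$ at $t'=0$, the term $e^{-t}$ is omitted, and $\CT$ is analytic.
\end{lemma}
\Proof {\it Step 1: Estimates for complex $L$.} Let $L\in\HH_1$ and $\ell=\re L$, so that $|L|\leq\ell^2$. We let $t$ run over the polygonal line with vertices $0$, $\ell/3$, $L-\ell/3$, $L$, which passes through $L/2$. Put $d=\min(\re t,\re t')$. On this line
\begin{equation}\label{line}
|dt|\leq C(1+d)\,d(\re t),\qquad|t|\leq C(1+\re t)^2,\qquad|t'|\leq C(1+\re t')^2 .
\end{equation}
For functions of $(L,t,\theta)$ we define
$$\|\psi\|_{j,\beta}^2=\sum_k(1+k^2)^j\sup_{L,t}e^{2\beta d}|\psi_k|^2,\qquad\|\psi\|=\|\psi\|_{\frac52,\frac12}+\|\psi_t\|_{\frac32,\frac12}.$$
The product rule in Sobolev spaces, applied to the sequences of suprema, gives $\|\psi\varphi\|_{j,\beta+\beta'}\leq C\|\psi\|_{\frac32,\beta}\|\varphi\|_{j,\beta'}$ for $j=\frac12,\frac32$. Hence, for $\|\psi\|$ small, $\CN$ is holomorphic with $\|\CN\|_{\frac12,1}\leq C(\|\psi\|^2+\delta)$, and its derivative in $\psi$ has norm at most $C(\|\psi\|+\delta)$.

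Consider now $\CN$ as given, and integrate each equation of (\ref{modes}) from the point where its datum is prescribed. For the operator $\partial_t+n$ the kernel has modulus $e^{-|n||\re(t-\tilde t)|}$. The factor $1+d$ in (\ref{line}) is absorbed by lowering $\beta$ by $\frac14$. When $n=0$ we integrate from $L/2$, where $d$ is largest. We obtain
$$\|\chi\|_{\frac32,\frac34}\leq C\big(\|\xi\|+\|\CN\|_{\frac12,1}\big),\qquad\|\psi\|\leq C\big(\|\xi\|+\|\chi\|_{\frac32,\frac34}\big).$$
Therefore (\ref{neck}) with data $\xi$ is solved by a contraction with constant $O(\delta)$ in a ball of radius $C\delta$. This gives existence, holomorphy in $(\xi,\pi)$ and (ii).

The same estimates give uniqueness in this ball for each fixed real $L$. On unit intervals we have $\sup|\psi_k|^2\leq C\int\big((1+|k|)|\psi_k|^2+(1+|k|)^{-1}|\psi_k'|^2\big)dt$, and similarly for $\psi_k'$. So a solution as in (iii) has $\|\psi\|+\|\xi\|\leq Cc\delta$, which proves (iii). On the half-cylinder the proof is the same, with the integrals from $0$ and from $L/2$ replaced by integrals from $t'=+\infty$.

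\step{Step 2: Expansion in $L$.} Let $\CE_j$ be the linear span of the monomials $t^lt'^{\,l'}e^{-\nu t-\nu't'}e^{ik\theta}$ such that
$$\nu,\ \nu',\ \tfrac12(\nu+\nu')\in\Gamma,\qquad l\leq4\nu,\qquad l'\leq4\nu',\qquad l+l'\leq2(\nu+\nu')-j .$$
These spaces decrease with $j$, they are stable under differentiation, and $\CE_2\CE_2\subset\CE_4$. Moreover $e^{-t'}\in\CE_2$ and $e^{-\gamma t'}\in\CE_4$. By (\ref{line}), $\|\cdot\|$ is finite on $\CE_2$ and $\|\cdot\|_{\frac12,1}$ is finite on $\CE_4$. Hence $\CN$ maps a ball in the closure of $\CE_2$ into the closure of $\CE_4$.

We claim that the two integrations in (\ref{modes}) map $\CE_4$ to $\CE_3$ and $\CE_3$ to $\CE_2$. Let us solve $(\partial_t+n)\varphi=t^lt'^{\,l'}e^{-\nu t-\nu't'}$. If $\nu-\nu'\neq n$, there is a particular solution with the same exponents and no larger degrees. If $\nu-\nu'=n\geq0$, we take the primitive of the polynomial which vanishes at $t=0$. The total degree increases by one, $l'$ does not increase, and the new $l$ is at most $2(\nu+\nu')\leq4\nu$. The case $n<0$ is symmetric.

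It remains to subtract a homogeneous solution. For $n>0$ it is a sum of terms $e^{-nt}L^{l'}e^{-\nu'L}$ with $l'\leq4\nu'$. Since $L=t+t'$, these belong to $\CE_{2n}$. The case $n<0$ is again symmetric. For $n=0$ it is a sum of terms $L^{l+l'}e^{-(\nu+\nu')L/2}$, which belong to the same $\CE_j$ as the particular solution. As $n\geq2$ in the first equation of (\ref{modes}), the claim follows. The terms $e^{-|n|t}$, $e^{-|n|t'}$ and $e^{-L/2}$ coming from the data are of the same form.

Consequently the fixed point lies in the closure of $\CE_2$. At $t=0$ or $t'=0$, an element of $\CE_2$ is a finite sum of terms $L^je^{-\nu L}e^{ik\theta}$ with $\nu\in\Gamma$ and $j\leq4\nu$. Assertion (i) follows from Lemma \ref{dulac}(i).\qeda

\subsection{Proof of Proposition \ref{defin}}

Take $B$ so small that $u_z$ does not vanish on $D$. It suffices to prove that, for every $z\in{}^*B$, the point $(z,c(z))$ belongs to a standard definable subset of the graph of $c$. Since ${}^*\R$ is an enlargement, finitely many such subsets then cover the graph over $B$. Put $u=u_z$. It is bounded in $C^{3,\beta}$ for some $\beta>0$.

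\step{Step 1: Decomposition of the sphere.} Apply Lemma \ref{zero} at each singular zero of $u^\circ$. Choose a small standard $\eta>0$, and $\alpha$ such that $A\alpha^m=\eta^m$. Define $L$ by $|\alpha|e^{-L}=\rho/\eta$. Then $L$ is infinite, and $e^{-L}$ is understood to be $0$ if $\rho=0$. By (\ref{approx}), the function $\tilde u(y)=\eta^{-m}u(y_0+\alpha y)$ satisfies
$$|\tilde u-\re y^m|\leq C\eta|y|^m\big(|y|+e^{-L}|y|^{-1}\big)\qquad\text{for }\eta e^{-L}<|y|\leq8,$$
with $C$ independent of $\eta$. It solves (\ref{loc}) with $\varsigma=O(\eta)$ and $\kappa=O(\eta^2)$. By Schauder's estimates the same bound holds for the scaled derivatives up to order three. Thus $\tilde u$ has the form (\ref{gauge}), and Lemma \ref{annulus}(iii) applies with $\delta=O(\eta)$.

If $\rho>0$, we continue with the function $e^{mL}\tilde u(e^{-L}y)$ in the unit disc. Its parameters are obtained from those of $\tilde u$ by
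\begin{equation}\label{child}
(q,\varsigma,\kappa)\mapsto(q,\varsigma e^{-L},\kappa e^{-\gamma L}).
\end{equation}
Its standard part is a harmonic polynomial, whose singular zeros lie in $\{|y|\leq C\eta\}$ and have order less than $m$. We repeat the construction at these zeros. The process ends after finitely many steps.

The sphere is now divided into long annuli, punctured discs, and finitely many {\it pieces} $\Sigma$. In its own coordinate, a piece is the sphere or the closed unit disc, with the standard discs $\{y_0^\circ+\alpha^\circ\tilde y:|\tilde y|<1\}$ removed. On each piece we still denote by $u$ the rescaled solution. Its standard part $u^\circ$ has no singular zero on $\Sigma$. At each boundary circle we denote by $\tilde y$ the coordinate in which this circle is $|\tilde y|=1$, and we put $\mathsf r=\max(|\tilde y|,|\tilde y|^{-1})$.

\step{Step 2: An analytic equation on each piece.} We represent the functions near $u^\circ$ by a function $\psi$ on $\Sigma$, through
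\begin{equation}\label{gauge2}
u(\Psi(y))=u_0(y)\big(1+\vartheta(y)\psi(y)\big),\qquad\Psi(y)=y+\psi(y)X(y).
\end{equation}
The smooth functions $u_0,\vartheta$ and the smooth vector field $X$ are chosen as follows. We require
\begin{equation}\label{transv}
\vartheta u^\circ-X\cdot\nabla u^\circ>0\quad\text{on }\Sigma,
\end{equation}
with $X=0$ on $D$, and with $\vartheta=0$ and $X$ as in (\ref{gauge}) in the zones $\mathsf r\leq4$. This is possible by a partition of unity, because (\ref{transv}) is a convex condition and $u^\circ$ has no singular zero. For $\mathsf r\leq2$ we let $u_0$ be the model function, that is $\eta^m\re\tilde y^m$ around a removed disc and $\re\tilde y^m$ at the outer circle. In $2\leq\mathsf r\leq3$ we join it by a cut-off to a sufficiently close smooth approximation of $u^\circ$ in $C^3$, which we use elsewhere. By the implicit function theorem, $u^\circ$ is represented by some $\psi^\circ\in C^3$, which is $O(\eta)$ for $\mathsf r\leq3$ and as small as we wish elsewhere. The corresponding $\Psi$ is an embedding.

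We must also let the removed discs move. For each of them let $S(y)=y_0+\frac{\alpha}{\alpha^\circ}(y-y_0^\circ)$, where $(y_0,\alpha)$ is now a variable near $(y_0^\circ,\alpha^\circ)$. We add to $\Psi$ the term $\phi(y)(S(\Psi)-\Psi)$, where $\phi$ is a cut-off equal to $1$ for $\mathsf r\leq2$ and to $0$ for $\mathsf r\geq3$. With this modification, the representations (\ref{gauge2}) and (\ref{gauge}) are identical in each collar $\mathsf r\leq2$.

We have $g_p(u\circ\Psi)=g_p(u_0)(1+\vartheta\psi)^p$ with $g_p(u_0)\in C^1$. Moreover $H^2(\Sigma)$ is an algebra which acts on $H^1(\Sigma)$. Hence the pull-back of the equation by $\Psi$ is a quasilinear equation, given by an analytic map from a neighbourhood of $\psi^\circ$ in $H^3(\Sigma)$ to $H^1(\Sigma)$. This map is also analytic in $\pi$, in the pairs $(y_0,\alpha)$, and, on the piece containing $D$, in the multipliers $c$. The equation is elliptic by (\ref{transv}).

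\step{Step 3: Matching.} Let $\mathbf L$ be the list of the lengths of the annuli. Let $\mathbf y$ be the list of the functions $\psi\in H^3(\Sigma)$, the data $\xi$, the pairs $(y_0,\alpha)$ and the multipliers $c$. It belongs to a Hilbert space. All the parameters $\pi$ are determined by (\ref{par}) and (\ref{child}). We impose the equations on the pieces, and the equality on each boundary circle between the Cauchy data of $\psi$ and those given by $\CT$. By Lemmas \ref{annulus} and \ref{dulac} this is an equation
$$\CF(\mathbf L,\mathbf y)=0,$$
where $\CF$ is a real Dulac map with values in a Hilbert space. Our function $u$ gives a solution with all the lengths infinite. By the $C^{3,\beta}$ bounds, the corresponding $\mathbf y$ has a standard part $\mathbf y^\circ$, and $\CF(\infty,\mathbf y^\circ)=0$.

Conversely, take a real zero of $\CF$ with large lengths and with $\mathbf y$ near $\mathbf y^\circ$. The maps $\Psi$ fit together into a homeomorphism of the sphere, which is a $C^1$ diffeomorphism away from the punctures. They define a function $U$ which is $C^1$ across the circles and bounded at the punctures. Hence $E'(U)=\sum c_ie_i$. On the piece containing $D$, $U$ is uniformly close to $u^\circ$. The same is then true in the small discs removed from this piece, by the maximum principle. By elliptic regularity $U$ is close to $u^\circ$ in $H^1$. Since (\ref{LS}) is locally injective, $(z(U),c)$ belongs to the graph of $c$. Note that $z(U)$ is an affine function of $\mathbf y$, because $X=0$ on $D$.

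\step{Step 4: Reduction to finitely many variables.} We claim that $\Lambda=\partial_{\mathbf y}\CF(\infty,\mathbf y^\circ)$ satisfies
\begin{equation}\label{fred}
\|\dot{\mathbf y}\|\leq C\CR,\qquad\text{where }\CR=\|\Lambda\dot{\mathbf y}\|+\|\mathcal K\dot{\mathbf y}\|
\end{equation}
for some compact operator $\mathcal K$. On a boundary circle put $\mathsf B=\partial_{\bf n}+|\partial_\theta|$, where $\partial_{\bf n}=\pm\partial_t$ points out of the piece. In the collar, in the variables $(t,\theta)$, the principal part of the linearized equation is within $O(\eta)$ of the Laplacian. For the Laplacian, Fourier series show that $\mathsf B$ is a coercive boundary operator. Hence
$$\|\dot\psi\|_{H^3(\mathsf r\leq3/2)}\leq C_0\|\mathsf B\dot\psi\|_{H^{3/2}}+C\CR,$$
with $C_0$ independent of $\eta$.

Consider the linear problem $\CN=0$ in the limit $L\to\infty$. We have $(\partial_t+m+|k|)\psi_k=0$ at $t=0$ for $|k|>m$, and $(\partial_t+m-|k|)\psi_k=0$ at $t'=0$. So $\mathsf B\psi\in H^{3/2}$ is a compact function of $\xi$ at both ends. By Lemma \ref{annulus}(ii) and the matching conditions,
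$$\|\mathsf B\dot\psi\|_{H^{3/2}}\leq C_1\eta\|\dot\xi\|+C\CR .$$
Finally, except for two components, $\xi$ is read off from the Cauchy data. Thus $\|\dot\xi\|\leq C_2\sum\|\dot\psi\|_{H^3(\mathsf r\leq3/2)}+C\CR$, where the sum is over the ends of the annulus or punctured disc. The constants $C_1,C_2$ do not depend on its $\eta$. If each $\eta$ was chosen small enough in Step 1, we obtain $\|\dot\xi\|\leq C\CR$. Interior elliptic estimates then give (\ref{fred}).

By (\ref{fred}), $\Lambda$ has closed range and finite dimensional kernel. Write $\mathbf y=\mathbf y^\circ+w+\mathbf y'$ with $w\in\ker\Lambda$ and $\mathbf y'\perp\ker\Lambda$. For lengths in $\HH_R$, with $R$ large, and for $w$ small, the projection of $\CF=0$ onto the range of $\Lambda$ is solved for $\mathbf y'$ by a contraction. By Lemma \ref{dulac} its solution $\mathbf y(\mathbf L,w)$ is a real Dulac map. At real points the remaining equation is $\langle\CF,\CF\rangle(\mathbf L,\mathbf y(\mathbf L,w))=0$. If the scalar product is extended bilinearly, the left-hand side is a real scalar Dulac map. By Proposition \ref{omin} its zeros in a box $[R',\infty)^k\times I$ form a definable set. The image of this set under $(z(U),c)$ is a definable subset of the graph of $c$, and it contains $(z,c(z))$.\qeda

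\subsection{Proof of Theorem C}

We use two known results. By Speissegger's theorem \cite{Sp1}, every o-minimal structure has an o-minimal expansion in which the Rolle leaves of definable nonsingular $C^1$ one-forms are definable. The graph of $f$ over the interior of $B$ is a closed separating leaf, hence a Rolle leaf, of the form $dy-c(z)\cdot dz$. So $f$ is definable in an o-minimal structure. By Kurdyka's theorem \cite[Theorem 1]{Ku}, applied to $|f|$ on the bounded open set $\{f\neq0\}$, there is an increasing definable $C^1$ function $\Theta_0$ with $\Theta_0(0^+)=0$ such that
$$\Theta_0'(|f|)\,|\nabla f|\geq1\quad\text{where $|f|$ is small and nonzero}.$$
Since $\Theta_0'$ is monotone near $0$, we may assume that $\Theta_0$ is concave on $[0,\infty)$, replacing it by a linear function if $\Theta_0'$ is bounded.

We now make an elementary remark. Let $\Theta$ be concave and increasing, and suppose that
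\begin{equation}\label{rem}
0<X\leq|Y|+CD^2,\qquad\Theta'(|Y|)D\geq c\ \text{ if }Y\neq0 .
\end{equation}
Then either $|Y|\geq X/2$ or $2CD^2\geq X$. In both cases $\tilde\Theta'(X)D\geq c'>0$, where $\tilde\Theta(X)=\Theta(X/2)+\sqrt X$. By (\ref{red}) this applies to $\Theta_0$, with $X=|E(u)-E(\omega)|$, $Y=f(z(u))$ and $D=\|E'(u)\|_{H^{-1}}$, and it gives (\ref{KL}).\qeda

\section{Isolated singularities}

\subsection{The equation on the cylinder}

In the interior case we set $u(r,\sigma)=r^{-a}v(s,\sigma)$ with $s=-\ln r$. In the boundary case we proceed as in \cite{GmVe} and \cite[Section 4]{ChVe}. We subtract from $u$ a $C^3$ extension of $h$, and we flatten $\partial\Omega$ by a diffeomorphism $x+O(|x|^2)$. We define $v$ from the resulting function by the same formula, and we extend it to $\Sp^{N-1}$ as an odd function.

By the Keller-Osserman and Schauder estimates, $v$ is bounded in $C^{2,\beta}$ for large $s$, on each closed hemisphere in the boundary case. It satisfies
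\begin{equation}\label{cyl}
v_{ss}+bv_s=E'(v)+R,\qquad b=2a+2-N,\qquad|R|\leq C\Big(e^{-as}+e^{-s}\sum_{j\leq2}|\nabla^jv|\Big),
\end{equation}
with $R=0$ in the interior case. The term $e^{-as}$ comes from the subtraction of $h$, which produces an error $O(|x|^{-2})$ in (\ref{eq}). In particular $R=O(e^{-\delta s})$ with $\delta=\min(1,a)$.

Assume $b\neq0$, that is $(N-2)p\neq N+2$. We denote by $\|\cdot\|$ the $L^2$ norm, and by $\langle\cdot,\cdot\rangle_{-1}$ the scalar product of $H^{-1}$. Following Haraux and Jendoubi \cite{HJ} we put
$$\CH=-\operatorname{sgn}(b)\Big(E(v)-\frac12\|v_s\|^2-E_\infty\Big)-\epsilon\langle E'(v),v_s\rangle_{-1}+Ke^{-2\delta s},$$
$$D=\|v_s\|+\|E'(v)\|_{H^{-1}}+e^{-\delta s},$$
where $E_\infty$ is a constant. By (\ref{cyl}), the derivative of $E(v)-\frac12\|v_s\|^2$ is $b\|v_s\|^2-\int Rv_s\,dS$. The derivative of $\langle E'(v),v_s\rangle_{-1}$ is
$$\|E'(v)\|_{H^{-1}}^2+\langle E'(v),R-bv_s\rangle_{-1}+\langle E''(v)v_s,v_s\rangle_{-1},$$
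and the last term is $O(\|v_s\|^2)$. For $\epsilon$ small and $K$ large we deduce
\begin{equation}\label{lyap}
\CH'\leq-cD^2 .
\end{equation}
Since $\CH$ is bounded and $D$ is uniformly continuous, $D\to0$. Hence all the limit points of $v(s,\cdot)$ belong to $\CS_{\mu,p}$, and $E(v)$ converges. We take for $E_\infty$ its limit. Then $\CH$ is positive and decreases to $0$.

\subsection{Proof of Theorem A}

Assume first $p\neq5$. At a critical point $E=-(\frac12-\frac1{p+1})\int|\omega|^{p+1}dS$. So if $E_\infty=0$, then $v\to0$. Otherwise let $\omega\neq0$ be the limit of a sequence $v(s_n,\cdot)$ with $s_n\to\infty$. We have $\CH\leq|E(v)-E(\omega)|+CD^2$. As long as $v(s,\cdot)$ stays in the neighbourhood given by Theorem C, the remark (\ref{rem}) and (\ref{lyap}) imply
$$-\frac{d}{ds}\tilde\Theta(\CH)\geq cD\geq c\|v_s\| .$$
Hence $\|v(s,\cdot)-v(s_n,\cdot)\|\leq C\tilde\Theta(\CH(s_n))$ for $s\geq s_n$, up to the first exit time. The right-hand side tends to $0$ as $n\to\infty$, and the $L^2$ and $C^1$ topologies coincide on the closure of the trajectory. Therefore there is no exit for large $n$, and $v(s,\cdot)\to\omega$ in $C^1$. This is (\ref{conv}).

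If $p=5$ then $b=0$, and (\ref{hardy}) means that $\lambda\leq k_0(k_0+1)$. This number is the first eigenvalue of $-\Delta'$ on the functions under consideration. Hence $y=\|v\|^2$ satisfies $y''\geq cy^3-Ce^{-\delta s}$. Since $y'$ is bounded, $y^3$ is integrable and $y\to0$. Thus (\ref{conv}) holds with $\omega=0$.\qeda

\noindent{\it Remark.} The sign of $b$ plays no role in this proof. With $s=\ln r$ it gives the same conclusion, as $|x|\to\infty$, for solutions in exterior domains of $\R^3$.

\subsection{Proof of Theorem B}

If $a\leq\beta_{k_0}$, then (ii) holds by assumption. So we may suppose $a>\beta_{k_0}\geq\frac{N-2}2$, and then $b>0$. We have $v\to0$ uniformly and $E_\infty=0$.

We first prove that $v$ decays exponentially. Let $v^\perp$ be the component of $v$ orthogonal to $\ker(\Delta'+\lambda)$. The quadratic part of $E(v)$ depends only on $v^\perp$, and
$$\|v^\perp\|_{H^1}^2\leq C\|E'(v)-g_p(v)\|_{H^{-1}}^2\leq C\|E'(v)\|^2_{H^{-1}}+C\|v\|_\infty^{p-1}\int_{\Sp^{N-1}}|v|^{p+1}dS .$$
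For large $s$ the last term is absorbed by the positive term of degree $p+1$ in $E$. Hence $-E(v)\leq C\|E'(v)\|_{H^{-1}}^2$, whether or not $\lambda$ is an eigenvalue. Since $b>0$ this gives $\CH\leq CD^2$, and $\CH$ decays exponentially by (\ref{lyap}). Moreover $\int_s^{s+1}D\leq C\CH(s)^{1/2}$, so $\|v\|$ decays exponentially. By interpolation, $|v|\leq Ce^{-\nu s}$ for some $\nu>0$.

Suppose that this bound holds with $\nu\leq a-\beta_{k_0}$. By Schauder's estimates it also holds for the derivatives up to order two. Then (\ref{cyl}) gives
$$v_{ss}+bv_s+\Delta'v+\lambda v=O(e^{-\nu's}),\qquad\nu'=\min(p\nu,\nu+1,a).$$
The separable solutions of the homogeneous equation correspond to $\Phi_kY$ and to $r^{\beta_k+2-N}Y$, where $Y$ is a spherical harmonic of degree $k\geq k_0$. Those of the second kind are $o(\Phi_{k_0})$. Choose $\nu''\in(\frac{\nu+\nu'}2,\nu')$ different from the decay rates of all these solutions. By expansion in spherical harmonics, $v$ is a finite sum of separable solutions with decay rates in $[\nu,\nu'')$, up to an error $O(e^{-\nu''s})$.

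If this sum is not zero, its leading term gives (i) or (ii). If it is zero, we repeat the argument with $\nu''$ in place of $\nu$. The gain at each step is bounded below, because $\beta_{k_0}>0$. After finitely many steps we have either found a leading term or reached $\nu>a-\beta_{k_0}$, and in the latter case (ii) holds.\qeda

\end{document}
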